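\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{pp}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[The broken ray transform in convex domains]{Uniqueness and H\"older stability for the broken ray transform in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the V-line Radon transform, which integrates over rays reflected once from the boundary of a convex domain in the plane. These rays have conjugate points, and a chain of conjugate points may stay in the domain forever. We prove that the transform is nevertheless injective for every bounded convex domain, even if the vertices are confined to a small arc. With full data and a $C^1$ boundary, the inversion is H\"older stable for smooth functions, with any exponent less than one. Nothing is assumed about the billiard dynamics. We also show that at least one derivative is lost in every smooth domain of positive curvature, and exactly one in the disk.
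\end{abstract}
\maketitle

\section{Introduction}
This work concerns the global inversion of the broken ray transform with one reflection. Let $\Omega\subset\R^2$ be a bounded open convex set. A directed line $l$ through $\Omega$ is reflected, at the point where it leaves $\Omega$, into a line $\chi(l)$. For $f$ supported in $\Omega$, the \textit{V-line Radon transform} is
\[
\B f(l)=Rf(l)+Rf(\chi(l)),
\]
where $R$ is the Radon transform. It models a Compton camera placed along $\partial\Omega$ with its axes normal to the boundary.

The difficulty comes from conjugate points. For the geodesic ray transform on surfaces they cause a loss of all derivatives \cite{MSU}. Zhang \cite{Z} proved that singularities at conjugate covectors of a broken ray can cancel in $\B f$, so that the local problem is ill-posed. For the global problem, \cite{Z} follows a singularity through successive reflections and shows that it is recoverable if its chain of conjugate covectors terminates. The conclusion there is that the global problem may be well-posed for some domains and most singularities, depending on the billiard dynamics. That argument does not reach the infinite, or \textit{complete}, chains. In the disk they consist of the radial covectors. They are present in every smooth domain of positive curvature, since such a domain has caustics \cite{L} and the conormals of a caustic form complete chains.

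Uniqueness and inversion formulas are known when the vertices lie on a line \cite{BZG} or on a circle \cite{MH}. For the circle and the sphere, see also \cite{HMS,SH,NN,MPZ}. These results rely on the symmetry of the boundary. General sets of vertices are treated in \cite{KT}, but with all axes available at each vertex. For rays with several reflections there are results for flat mirrors \cite{Hu,I} and for reflection from the outside of a convex obstacle \cite{IS}, where there are no conjugate points. We refer to \cite{JR} for a survey. We are not aware of an earlier uniqueness or stability theorem for $\B$ in a general convex domain.

We show that the global problem is conditionally well-posed whatever the dynamics is. Our results are as follows.
\begin{itemize}
\item[(1)] For every $\Omega$, a distribution $f\in\mathcal E'(\Omega)$ is determined by its integrals over the broken rays with vertices on any arc of $\partial\Omega$ (Theorem \ref{unique}).
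\item[(2)] If $\partial\Omega$ is $C^1$, then for every $0<\mu<1$ and every $j$ there is $k$ such that
\[
\|f\|_{C^j}\le C\,\|\B f\|_\infty^{\mu}\,\|f\|_{C^k}^{1-\mu}
\]
for all $f\in C^k(\R^2)$ vanishing outside $\Omega$. The constant depends on $\Omega$ only through its diameter (Theorems \ref{stabR} and \ref{stabf}).
\item[(3)] Compared with $R$, the transform $\B$ loses at least one derivative if $\partial\Omega$ is smooth with positive curvature (Theorem \ref{lower}). In the disk it loses exactly one, and $f\in L^2$ with compact support is smooth as soon as $\B f$ is, with no exception for radial singularities (Theorem \ref{disk}).
\end{itemize}
For a general domain we do not determine the exact loss. It is at most four derivatives, in the sense explained in Section \ref{loss_section}.

The starting point, in Section \ref{hilbert_section}, is that the data also determine $F+F\circ\chi$, where $F=Rf+iHRf$ and $H$ is the Hilbert transform. On the lines through a boundary point, $F$ is the boundary value of a holomorphic function. This rests on an identity of Hamaker, Smith, Solmon and Wagner \cite{HSSW}. The use of functions holomorphic in the angle follows \cite{PU,SU}; for invariant ones, see \cite{BLP,Han}. Section \ref{local_section} proves (1). Section \ref{global_section} proves (2) by studying $F$ near the maximum of $|Rf|$. The topological arguments there are in the tradition of Birkhoff's theory of twist maps \cite{Bi}. Section \ref{loss_section} proves (3).

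We end with the notation, most of which is taken from \cite{Z}. The origin lies in $\Omega$, and $D$ is the diameter of $\Omega$. Put $v(\alpha)=(\cos\alpha,\sin\alpha)$ and $w(\alpha)=(-\sin\alpha,\cos\alpha)$. The pair $(s,\alpha)$ stands for the line $x\cdot w(\alpha)=s$ with direction $v(\alpha)$, and norms of $Rf$ are taken in these variables. Reversing a line is the map $\iota(s,\alpha)=(-s,\alpha+\pi)$. A point $y\in\partial\Omega$ is \textit{regular} if $\partial\Omega$ has a tangent there; all but countably many are. We direct the tangent so that $\Omega$ is on its left and call its angle $\phi=\phi(y)$. For $0<\theta<\pi$, the line arriving at $y$ with angle $\phi-\theta$ is reflected into the line with angle $\phi+\theta$. Thus we also write
\[
\B f(y,\theta)=\int_0^\infty f(y-tv(\phi-\theta))\,dt+\int_0^\infty f(y+tv(\phi+\theta))\,dt .
\]
For $f\in\mathcal E'(\Omega)$ and fixed $y$ this is a distribution in $\theta$, as one sees in polar coordinates about $y$. When proving uniqueness and upper bounds we may and do assume that $f$ is real.

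\section{The Hilbert transform and the reflection}\label{hilbert_section}
For a function $u$ on $\R$ and a $2\pi$-periodic function $g$, set
\[
Hu(s)=\frac1\pi\pv\int\frac{u(s')}{s-s'}\,ds',\qquad
\tilde g(\alpha)=\frac1{2\pi}\pv\int_0^{2\pi} g(\beta)\cot\frac{\alpha-\beta}2\,d\beta .
\]
If $g$ has mean zero, then $g+i\tilde g$ contains only the frequencies $e^{ij\alpha}$ with $j\ge1$.

Let $f\in C_c^1(\Omega)$ and let $y$ be a regular boundary point. The function
\[
g_y(\alpha)=\int_{\R}\sgn(t)f(y+tv(\alpha))\,dt
\]
satisfies $g_y(\alpha+\pi)=-g_y(\alpha)$. Since $\cot\frac a2+\tan\frac a2=\frac2{\sin a}$, we have
\[
\tilde g_y(\alpha)=\frac1\pi\int_0^\infty\pv\int_0^{2\pi}\frac{f(y+tv(\beta))}{\sin(\alpha-\beta)}\,d\beta\,dt .
\]
Only $t$ in a compact subset of $(0,\infty)$ contribute, so the principal value can be computed by removing the set $t|\sin(\alpha-\beta)|<\epsilon$. For $x=y+tv(\beta)$ we have $dx=t\,dt\,d\beta$ and $(y-x)\cdot w(\alpha)=t\sin(\alpha-\beta)$. This gives the identity of \cite{HSSW},
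\begin{equation}\label{hamaker}
\tilde g_y(\alpha)=\frac1\pi\pv\int\frac{f(x)}{(y-x)\cdot w(\alpha)}\,dx=HRf(y\cdot w(\alpha),\alpha).
\end{equation}
The right side depends only on the line, and not on the point $y$ chosen on it. The same calculation is valid for $f\in\mathcal E'(\Omega)$ if the line misses $\supp f$, because the kernels are then smooth on the support.

Next, for $0<\theta<\pi$, the number $g_y(\phi+\theta)$ is the integral of $f$ over the reflected line, and $-g_y(\phi-\theta)$ is the integral over the incoming one. Hence the odd $2\pi$-periodic extension of $\B f(y,\cdot)$ is
\[
b_y(\theta)=g_y(\phi+\theta)-g_y(\phi-\theta).
\]
It vanishes near $\theta=0$ and $\theta=\pi$. The operation $g\mapsto\tilde g$ commutes with translations and anticommutes with $\theta\mapsto-\theta$. Therefore
\begin{equation}\label{conjdata}
\tilde b_y(\theta)=\tilde g_y(\phi+\theta)+\tilde g_y(\phi-\theta).
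\end{equation}
Combining (\ref{hamaker}) and (\ref{conjdata}), we obtain our basic tool.

\begin{pp}\label{basic}
Let $f\in C_c^1(\Omega)$ and $F=Rf+iHRf$. Let $l$ be the line arriving at a regular point $y$ with angle $\phi-\theta$, where $0<\theta<\pi$. Then
\begin{itemize}
\item[(a)] $F(\chi(l))=(g_y+i\tilde g_y)(\phi+\theta)$, and the right side has only positive odd frequencies in $\theta$;
\item[(b)] $F(l)+F(\chi(l))=(b_y+i\tilde b_y)(\theta)$.
\end{itemize}
\end{pp}

\section{Uniqueness from partial data}\label{local_section}
In this section $\partial\Omega$ may have corners and flat pieces.

\begin{theorem}\label{unique}
Let $\Omega$ be a bounded convex domain and $E$ an uncountable set of regular boundary points. If $f\in\mathcal E'(\Omega)$ and $\B f(y,\cdot)=0$ for all $y\in E$, then $f=0$.
\end{theorem}
\begin{proof}
Suppose $f\ne0$. Let $K$ be the convex hull of $\supp f$ and
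\[
h(s,\alpha)=\frac1\pi\big\langle f,(s-x\cdot w(\alpha))^{-1}\big\rangle .
\]
This function is real analytic on the set of lines missing $K$. For fixed $\alpha$ it is holomorphic in $s$ off the segment $K\cdot w(\alpha)$ and tends to zero at infinity. Its Laurent coefficients at infinity are the trigonometric polynomials $\pi^{-1}\langle f,(x\cdot w(\alpha))^n\rangle$. They are not all zero, since the powers $(x\cdot w(\alpha))^n$ span the polynomials. Thus
\begin{equation}\label{nonzero}
h(\cdot,\alpha)\equiv0\ \text{ for only finitely many angles }\alpha .
\end{equation}
On the other hand, $b_y=0$ for $y\in E$. By (\ref{hamaker}) and (\ref{conjdata}),
\begin{equation}\label{odd}
\theta\mapsto h\big(y\cdot w(\phi+\theta),\phi+\theta\big)\ \text{ is odd near }\theta=0,\qquad y\in E .
\end{equation}

\textit{Case 1.} Infinitely many points of $E$ have the same tangent. Take it as the $x_1$-axis, with $\phi=0$. There is $\delta>0$ such that $K\cdot w(\pm\theta)\subset(\delta,\infty)$ for all small $\theta$. Fix a small $\theta\neq0$. By (\ref{odd}), the function $h(s,\theta)+h(-s,-\theta)$ vanishes at $s=-a\sin\theta$ whenever $(a,0)\in E$. These zeros accumulate in $|s|<\delta$, so $h(s,\theta)=-h(-s,-\theta)$. The left side is holomorphic off $[\delta,\infty)$ and the right side off $(-\infty,-\delta]$. Hence $h(\cdot,\theta)$ extends to an entire function, which must be zero. This contradicts (\ref{nonzero}).

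\textit{Case 2.} Each tangent contains finitely many points of $E$. Only countably many tangents contain a segment of $\partial\Omega$. After removing a countable set from $E$, each $y\in E$ is therefore the only point of $\overline\Omega$ on its tangent. Then $p(\alpha)=\min_{x\in\overline\Omega}x\cdot w(\alpha)$ is differentiable at $\phi=\phi(y)$, and
\[
y=p(\phi)w(\phi)-p'(\phi)v(\phi).
\]
By (\ref{odd}), $h$ vanishes at the uncountably many tangents $(p(\phi),\phi)$.

Choose a condensation point $(s_0,\alpha_0)$ of these tangents with $h(\cdot,\alpha_0)\not\equiv0$. By the Weierstrass preparation theorem, near this point $h$ is a nonvanishing factor times a monic polynomial in $s$ with coefficients analytic in $\alpha$. For $\alpha\ne\alpha_0$ close to $\alpha_0$, the distinct roots are locally analytic and have constant multiplicities. So in a neighborhood of another condensation point,
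\[
h(s,\alpha)=e(s,\alpha)\,(s-q(\alpha))^j,\qquad e\ne0,\quad j\ge1,
\]
with $e$ and $q$ analytic. We have $p(\phi)=q(\phi)$ for the uncountably many tangents in this neighborhood. Apart from the countably many isolated ones, we also have $p'(\phi)=q'(\phi)$. For the remaining points $y$,
\[
y\cdot w(\phi+\theta)-q(\phi+\theta)=-\tfrac12(q+q'')(\phi)\,\theta^2+O(\theta^3).
\]
If $(q+q'')(\phi)\ne0$, the function in (\ref{odd}) vanishes to order exactly $2j$ and cannot be odd. So $q+q''$ has uncountably many zeros and vanishes identically. Then $(qw-q'v)'=-(q+q'')v=0$, and all the remaining points $y$ coincide. This is a contradiction.
\end{proof}

\section{Stability for the global problem}\label{global_section}
Throughout this section $\partial\Omega$ is $C^1$. It need not be strictly convex.

\subsection{The billiard map}
Let $\gamma(\tau)$ be the counterclockwise arc length parameterization of $\partial\Omega$. Its period $L$ is at most $\pi D$. Let $M$ be the set of directed lines meeting $\Omega$. Each of them crosses the boundary twice, transversally. We give it the coordinates $(\tau,\theta)\in\R/L\mathbb Z\times(0,\pi)$ if it enters at $\gamma(\tau)$ with angle $\phi+\theta$. In these coordinates the measure $dm=ds\,d\alpha$ equals $\sin\theta\,d\tau\,d\theta$.

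The map $\chi$ is $\iota$ followed by $(\tau,\theta)\mapsto(\tau,\pi-\theta)$. Each of these homeomorphisms preserves $m$, reverses the orientation, and exchanges the two ends of the annulus $M$. So $\chi$ preserves $m$, the orientation, and each end. In particular,
\begin{equation}\label{intersect}
\text{the graph of a continuous $L$-periodic function $\theta=\Theta(\tau)$ meets its image under $\chi$.}
\end{equation}
Otherwise the region below the graph and its image would be strictly nested, with different measures.

Write $\chi(\tau,\theta)=(\tau',\theta')$, and lift $\chi$ to the strip $\widetilde M=\R\times(0,\pi)$ so that $\tau<\tau'<\tau+L$. The pair $(\tau,\tau')$ also determines the line. If $\ell$ is the length of the chord, differentiating its direction with one endpoint fixed gives
\begin{equation}\label{twist}
\frac{\partial\theta}{\partial\tau'}=\frac{\sin\theta'}{\ell}>0,\qquad
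\frac{\partial\theta'}{\partial\tau}=-\frac{\sin\theta}{\ell}<0,\qquad
dm=\frac{\sin\theta\sin\theta'}{\ell}\,d\tau\,d\tau'.
\end{equation}

Let $M_\rho$ be the set of lines containing a point of $\Omega$ at distance at least $\rho$ from $\partial\Omega$. Then
\begin{equation}\label{Mrho}
\ell\ge2\rho,\qquad \sin\theta\ge\rho/D,\qquad\sin\theta'\ge\rho/D\qquad\text{on }M_\rho .
\end{equation}
If we change $\tau$ and $\tau'$ by at most $\rho/2$, each point of the chord moves by at most $\rho/2$. A line of $M_\rho$ then stays in $M_{\rho/2}$.

\subsection{Polynomials near their maximum}
Part (b) of the next lemma is a quantitative form of Hopf's boundary lemma.

\begin{lm}\label{poly}
Let $P(\theta)=\sum_{j=1}^d a_je^{ij\theta}$ satisfy $|\re P|\le1$. Put $X=1-\re P$ and $Y=\im P-c$, where $c\in\R$. Then
\begin{itemize}
\item[(a)] $|P'|\le d$;
\item[(b)] wherever $X\le\frac1{25d}$, we have $Y'\ge\frac4{25}$ and $|X'|\le Y'$;
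\item[(c)] for $\eta>0$, the set of $\theta\in[0,2\pi]$ with $X\le\eta$ and $|Y|\le\eta$ has length at most $10\pi\eta$.
\end{itemize}
\end{lm}
\begin{proof}
Part (a) is Szeg\H{o}'s inequality $\max|P'|\le d\max|\re P|$, see \cite{Sz}.

For (b), let $\|\cdot\|$ be the $L^2$ norm on the unit circle with normalized measure. Since $X\ge0$ has mean one, the Fej\'er--Riesz theorem gives $X(\theta)=|T(e^{i\theta})|^2$, where $T$ is a polynomial of degree at most $d$ and $\|T\|=1$. Fix $z=e^{i\theta}$ with $|T(z)|\le1/(5\sqrt d)$, and put
\[
S(\zeta)=\frac{T(\zeta)-T(z)}{\zeta-z},\qquad\kappa=\|S\|.
\]
Then $2\kappa\ge\|T-T(z)\|\ge4/5$. As $S$ has degree less than $d$, we also have $|T'(z)|=|S(z)|\le\sqrt d\,\kappa$. Hence
\[
|X'(\theta)|\le2|T(z)T'(z)|\le2\kappa/5\le\kappa^2 .
\]
Now use $\frac1\pi\pv\int_{-\pi}^{\pi}(e^{ijt}-1)|e^{it}-1|^{-2}dt=-|j|$ and
\[
|T(\zeta)|^2-|T(z)|^2=|T(\zeta)-T(z)|^2+2\re\big[\overline{T(z)}\,(T(\zeta)-T(z))\big].
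\]
They give
\[
Y'(\theta)=\frac1\pi\pv\int_{-\pi}^{\pi}\frac{X(\theta+t)-X(\theta)}{|e^{it}-1|^2}\,dt
=2\kappa^2-2\re\big[\overline{T(z)}\,zT'(z)\big]\ge\kappa^2 ,
\]
and (b) follows.

For (c), the function $(X+\eta-iY)^{-1}=(1+\eta+ic-P)^{-1}$ extends holomorphically to the unit disk. Its real part is positive, has mean at most $1$, and is at least $1/(5\eta)$ on the set in question.
\end{proof}

\subsection{The cancellation cannot last}
If $\B f$ is small, then by Proposition \ref{basic} the function $F$ nearly changes sign at each reflection. We show that for a polynomial of degree $d$ this cannot go on for more than $O(d^3)$ reflections.

\begin{pp}\label{key}
Let $P(\tau,\theta)=\sum_{j=1}^d a_j(\tau)e^{ij\theta}$ have continuous $L$-periodic coefficients. Suppose that $|\re P|\le1$ for all real $\tau,\theta$, and that $\re P=1$ at some point of $M$. Suppose also that every $(\tau,\theta)$ with $0\le\theta\le\pi$ and $|\re P|\ge\frac12$ belongs to $M_\rho$. Then there is an integer $1\le n\le10^9(D/\rho)^4d^3$ such that
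\[
\sup_M|P\circ\chi^n-(-1)^nP|>\frac{1}{10^{4}d}.
\]
\end{pp}
\begin{proof}
Put $\delta=10^{-4}/d$ and $\Delta=20\delta$, so that $\frac1{25d}=20\Delta$. We work on $\widetilde M$. Let $z_*$ be a point where $\re P=1$, and define
\[
(\tau_n,\theta_n)=(\tau,\theta)\circ\chi^n,\qquad
X_n=1-(-1)^n\re P\circ\chi^n,\qquad
Y_n=(-1)^n\im P\circ\chi^n-\im P(z_*).
\]
Each pair $(\tau_n,\theta_n)$ is a system of coordinates on $\widetilde M$, and they all have the same orientation. On a curve $\tau_n=\text{const}$, Lemma \ref{poly} applies to $X_n$ and $Y_n$ as functions of $\theta_n$. Suppose that, for some $N\ge1$,
\begin{equation}\label{close}
|X_n-X_0|\le\delta,\qquad|Y_n-Y_0|\le\delta,\qquad 0\le n\le N.
\end{equation}
It is enough to show that $N\le6\cdot10^8(D/\rho)^4d^3$. We will construct a rectangle of small measure, and show that each reflection sweeps out a new part of it.

\textit{Step 1. A level curve.} By Lemma \ref{poly}(b), the set $\{Y_0=0,\ X_0<20\Delta\}$ is locally the graph of a continuous function of $\tau$. Two such graphs that meet coincide over their common interval. By (\ref{Mrho}), the set $\{X_0\le20\Delta\}$ stays away from $\theta=0$ and $\theta=\pi$. So we can start at $z_*=(t_-,\Theta(t_-))$ and continue the graph $\theta=\Theta(\tau)$ to the right as long as $X_0\le6\Delta$ on it.

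Suppose that $X_0$ never reaches $6\Delta$. On $[t_-,\infty)$, the difference $\Theta(\tau+L)-\Theta(\tau)$ is identically zero or has a constant strict sign. In the second case the nonzero trigonometric polynomial $Y_0(t_-,\cdot)$ has infinitely many zeros $\Theta(t_-+jL)$ in $(0,\pi)$, which is impossible. In the first case the graph is periodic. We have $\re P>1-6\Delta>0$ on it, and $\re P<-1+6\Delta+\delta<0$ on its image by (\ref{close}). This contradicts (\ref{intersect}). Hence there is a first $t_+>t_-$ at which $X_0=6\Delta$.

\textit{Step 2. A rectangle.} By Lemma \ref{poly}(b), each point of the graph over $[t_-,t_+]$ lies on a segment $\tau=\text{const}$ along which $Y_0$ increases from $-\Delta$ to $\Delta$. On this segment $X_0$ differs by at most $\Delta$ from its value on the graph. Let $Q$ be the union of these segments. By the implicit function theorem, $(\tau,Y_0)$ is an orientation preserving homeomorphism of $Q$ onto $[t_-,t_+]\times[-\Delta,\Delta]$. We have $X_0\le7\Delta$ on $Q$, and
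\begin{equation}\label{sides}
Y_0=\pm\Delta\ \text{ on the top and bottom},\qquad|X_0-3\Delta|\ge2\Delta\ \text{ on the left and right sides}.
\end{equation}

The rectangle $Q$ projects injectively to $M$. Indeed, if two of its points had the same projection, following their segments to $Y_0=0$ would give $\Theta(\tau+jL)=\Theta(\tau)$ for some $\tau$ and some $j\ge1$. Then $\Theta(t_+-jL)=\Theta(t_+)$, contrary to the choice of $t_+$. Thus Lemma \ref{poly}(c), with $\eta=7\Delta$, gives
\begin{equation}\label{areaQ}
m(Q)\le70\pi\Delta L\le1400\pi^2\delta D.
\end{equation}

\textit{Step 3. The cuts.} Fix a point $z$ of the graph with $X_0(z)=3\Delta$. It is an interior point of $Q$. Let $0\le n\le N$, and move from $z$ along the curve $\tau_n=\tau_n(z)$ with $\theta_n$ increasing. Since $Q$ is compact, we reach $\partial Q$. Let $\Gamma_n^+$ be the arc up to the first such point. On this arc $X_n\le7\Delta+\delta$, so Lemma \ref{poly}(b) shows that $Y_n$ increases and
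\[
|X_n-X_n(z)|\le Y_n-Y_n(z)\le\Delta+2\delta .
\]
With (\ref{close}) this gives
\begin{equation}\label{oncut}
Y_0\ge-2\delta,\qquad|X_0-3\Delta|\le\Delta+4\delta\qquad\text{on }\Gamma_n^+ .
\end{equation}
By (\ref{sides}), $\Gamma_n^+$ ends on the top of $Q$, away from the corners. Moving with $\theta_n$ decreasing, we get in the same way an arc $\Gamma_n^-$ which ends on the bottom and on which $Y_0\le2\delta$.

The arc $\Gamma_n=\Gamma_n^-\cup\Gamma_n^+$ cuts the interior of $Q$ in two. Let $Q_n$ be the part adjacent to the left side. Because the orientations agree, $Q_n$ is given by $\tau_n<\tau_n(z)$ near each interior point of $\Gamma_n$.

\textit{Step 4. The cuts turn in one direction.} Let $0\le n<N$, and traverse the cuts from bottom to top. By (\ref{twist}), $\tau_{n+1}$ strictly increases along $\Gamma_n$, and $\tau_n$ strictly decreases along $\Gamma_{n+1}$. So the two cuts meet only at $z$, the arc $\Gamma_{n+1}^+$ runs in $Q_n$, and $\Gamma_{n+1}^-$ runs on the other side of $\Gamma_n$. The cuts therefore divide $Q$ into four sectors: a left one, a right one, an upper sector $S_n$ between $\Gamma_{n+1}^+$ and $\Gamma_n^+$, and a lower sector between $\Gamma_n^-$ and $\Gamma_{n+1}^-$.

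The cuts have measure zero. Apart from them, $Q_n$ is the union of the left and upper sectors, and $Q_{n+1}$ is the union of the left and lower sectors. The lower sector lies in the smaller rectangle $Q\cap\{Y_0\le2\delta\}$, since its boundary does. With $Q^+=Q\cap\{Y_0>2\delta\}$, we conclude that
\[
m(S_n\cap Q^+)=m(Q_n\cap Q^+)-m(Q_{n+1}\cap Q^+).
\]
Summing over $n$ yields
\begin{equation}\label{sum}
\sum_{n=0}^{N-1}m(S_n\cap Q^+)\le m(Q).
\end{equation}

\textit{Step 5. The measure of a sector.} Choose $z'\in\Gamma_n^+$ with $Y_0(z')=10\delta$. Put $r=\rho\delta/d$ and
\[
W=\{\,0<\tau_n(z')-\tau_n<r,\quad 0<\tau_{n+1}-\tau_{n+1}(z')<r\,\}.
\]
We have $\chi^n(z')\in M_\rho$, because $X_n(z')<\frac12$. Since $r\le\rho/2$, every pair $(\tau_n,\tau_{n+1})$ in the closure of this square defines a line of $M_{\rho/2}$.

Any point of $\overline W$ is reached from $z'$ by one move with $\tau_n$ fixed and one with $\tau_{n+1}$ fixed. By (\ref{twist}) and (\ref{Mrho}), $\theta_n$ changes by at most $r/\rho=\delta/d$ in the first move, and so does $\theta_{n+1}$ in the second. By Lemma \ref{poly}(a) and (\ref{close}), each move changes $X_0$ and $Y_0$ by at most $3\delta$. In view of (\ref{oncut}),
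\[
4\delta\le Y_0\le16\delta,\qquad|X_0-3\Delta|\le\Delta+10\delta<2\Delta\qquad\text{on }\overline W.
\]
By (\ref{sides}), the connected set $\overline W$ misses $\partial Q$. It contains $z'$, so it lies in $Q^+$.

On $W$ we have $\tau_n<\tau_n(z)$ and $\tau_{n+1}>\tau_{n+1}(z')>\tau_{n+1}(z)$. Thus $W$ misses both cuts, and near $z'$ it is on the left of $\Gamma_n^+$. It follows that $W\subset S_n\cap Q^+$. Since $\chi$ preserves $m$, formulas (\ref{twist}) and (\ref{Mrho}) give
\[
m(S_n\cap Q^+)\ge m(W)\ge\frac{r^2\rho^2}{4D^3}=\frac{\rho^4\delta^2}{4D^3d^2}.
\]
Together with (\ref{areaQ}) and (\ref{sum}), this shows that
\[
N\le5600\pi^2(D/\rho)^4d^2/\delta\le6\cdot10^8(D/\rho)^4d^3.\qedhere
\]
\end{proof}

\subsection{The stability estimates}
We first recover the Radon transform, which amounts to separating the two legs of each broken ray.

\begin{theorem}\label{stabR}
Let $\Omega$ be a bounded convex domain with $C^1$ boundary. Let $k\ge2$ be an integer and $0<\mu<\frac{k-1}{k+3}$. If $f\in C^k_c(\Omega)$ and $\supp f$ has distance at least $\rho$ from $\partial\Omega$, then
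\begin{equation}\label{main}
\|Rf\|_\infty\le C\rho^{-4}\,\|\B f\|_\infty^{\mu}\,\|Rf\|_{C^k}^{1-\mu},
\end{equation}
where $C$ depends only on $k$, $\mu$ and $D$.
\end{theorem}
\begin{proof}
Normalize $\|Rf\|_{C^k}=1$, and put $A=\|Rf\|_\infty\le1$ and $\epsilon=\|\B f\|_\infty\le2$. For $\phi<\alpha<\phi+\pi$ we have $g_y(\alpha)=Rf(y\cdot w(\alpha),\alpha)$, and this vanishes near the endpoints. So $g_y$ and $b_y$ are bounded in $C^k$, uniformly in $y$. In particular $|b_y(\theta+t)-b_y(\theta)|\le C\min(|t|,\epsilon)$. Integrating against the cotangent kernel gives $\|\tilde b_y\|_\infty\le C\epsilon^\nu$ for $\nu=\mu\frac{k+3}{k-1}<1$. Proposition \ref{basic}(b) now implies
\begin{equation}\label{iterate}
\sup_M|F\circ\chi^n-(-1)^nF|\le Cn\epsilon^\nu .
\end{equation}

Extend $F(\tau,\theta)$ to all $\theta$ by Proposition \ref{basic}(a). Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define $F_d$ by multiplying the $j$th Fourier coefficient of $F(\tau,\cdot)$ by $\psi(j/d)$. Then
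\[
\|F-F_d\|_\infty\le C_1d^{-k}.
\]
Indeed, $F-F_d$ is obtained from $g_y^{(k)}$ by the multiplier $2(1-\psi(j/d))(ij)^{-k}1_{j>0}$. Its kernel has $L^1$ norm $O(d^{-k})$ by Poisson summation, because $(1-\psi(\xi))\xi^{-k}1_{\xi>0}$ belongs to $H^1(\R)$ and so has an integrable Fourier transform.

Let $d$ be the least positive integer with $C_1d^{-k}\le10^{-5}A/d$. Then $d\le CA^{-1/(k-1)}$, and $A'=\max|\re F_d|$ satisfies $|A'-A|\le10^{-5}A$. Since $F_d$ has only odd frequencies, this maximum is attained with $0\le\theta\le\pi$. If $0\le\theta\le\pi$ and $|\re F_d|\ge A'/2$, then $\re F\ne0$, so the line meets $\supp f$ and belongs to $M_\rho$. Thus Proposition \ref{key} applies to one of $\pm F_d/A'$. Comparing its conclusion with (\ref{iterate}), we get
\[
\frac{10^{-4}A'}{d}\le\frac{2\cdot10^{-5}A}{d}+C\rho^{-4}d^3\epsilon^\nu .
\]
Hence $A\le C\rho^{-4}d^4\epsilon^\nu$, which gives $A^{(k+3)/(k-1)}\le C\rho^{-4}\epsilon^\nu$. As $\rho\le D$, this implies (\ref{main}).
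\end{proof}

Because the constant grows only polynomially as $\rho\to0$, the support may reach the boundary.

\begin{theorem}\label{stabf}
Let $\Omega$ be a bounded convex domain with $C^1$ boundary. Let $j\ge0$ and $k>j+11$ be integers. Every $f\in C^k(\R^2)$ that vanishes outside $\Omega$ satisfies
\[
\|f\|_{C^j}\le C\,\|\B f\|_\infty^{\mu}\,\|f\|_{C^k}^{1-\mu},\qquad\mu=1-\frac{j+11}k,
\]
where $C$ depends only on $k$ and $D$.
\end{theorem}
\begin{proof}
We may assume $\|f\|_{C^k}=1$ and $\|\B f\|_\infty\le\epsilon$ with $0<\epsilon\le1$. Put $\rho=\epsilon^{1/k}$. By mollifying an indicator function we obtain $\zeta\in C_c^\infty(\Omega)$ with $|\partial^\beta\zeta|\le C\rho^{-|\beta|}$, equal to $0$ within distance $\rho$ of $\partial\Omega$ and to $1$ at the points of $\Omega$ beyond distance $3\rho$. By Taylor's formula, $|\partial^\beta f|\le C\rho^{k-|\beta|}$ within distance $3\rho$ of $\partial\Omega$. So $\|\zeta f\|_{C^k}\le C$ and $\|f-\zeta f\|_\infty\le C\epsilon$. Apply Theorem \ref{stabR} to $\zeta f$ with the exponent $1-4/k$. The result is $\|Rf\|_\infty\le C\epsilon^{1-8/k}$.

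By the Fourier slice theorem, $|\hat f|\le C\epsilon^{1-8/k}$. We also have $|\hat f(\xi)|\le C(1+|\xi|)^{-k}$. The geometric mean of these bounds, with weight $(j+3)/k$ on the second, gives $|\hat f(\xi)|\le C\epsilon^\mu(1+|\xi|)^{-j-3}$. Fourier inversion finishes the proof.
\end{proof}

\section{The loss of derivatives}\label{loss_section}
Consider functions supported in a fixed compact subset of $\Omega$ whose frequencies are at most $\lambda\ge1$, in the sense that $\|Rf\|_{C^k}\le C_k\lambda^k\|Rf\|_\infty$ for all $k$. For them, Theorem \ref{stabR} with large $k$ gives
\begin{equation}\label{loss}
\|Rf\|_\infty\le C\lambda^{a}\|\B f\|_\infty
\end{equation}
for every $a>4$. We call the infimum of the admissible $a$ the \textit{loss}. We now show that the loss is at least one in every smooth domain of positive curvature, and that it equals one in the disk.

\subsection{Domains with positive curvature}
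Suppose $\partial\Omega$ is smooth and has positive curvature. We use Lazutkin's theorem \cite{L}, together with the Birkhoff normal form at a Diophantine invariant circle \cite{P,PT}. They provide a smooth strictly convex closed curve in $\Omega$, a caustic, with the following property. Near the circle of its positively directed tangents there are smooth coordinates $(\vartheta,I)\in\R/2\pi\mathbb Z\times(-I_*,I_*)$ on $M$, in which this circle is $\{I=0\}$ and
\begin{equation}\label{bnf}
\chi(\vartheta,I)=(\vartheta+\omega(I),I)+O(|I|^N)\quad\text{for every }N,
\end{equation}
where $\omega$ is smooth and $\omega'(0)\ne0$.

\begin{theorem}\label{lower}
Suppose $\partial\Omega$ is smooth and has positive curvature. There is a compact set $K\subset\Omega$ with the following property. For every $0<\nu<1$ there are $\lambda_n\to\infty$ and smooth $f_n$ supported in $K$ such that
\[
\|Rf_n\|_\infty\ge\tfrac12,\qquad\|Rf_n\|_{C^k}\le C_k\lambda_n^k\ \text{ for all }k\ge0,\qquad\|\B f_n\|_\infty\le C\lambda_n^{\nu-1}.
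\]
In particular, (\ref{loss}) fails for $a<1$, and (\ref{main}) fails for $\frac k{k+1}<\mu\le1$.
\end{theorem}
\begin{proof}
The circle $\{I=0\}$ is a smooth graph $s=q(\alpha)$. We may therefore assume $\partial_sI>0$ on the coordinate annulus $U$. For $I=0$ the point
\[
x(s,\alpha)=s\,w(\alpha)+\frac{\partial_\alpha I}{\partial_sI}\,v(\alpha)
\]
equals $qw-q'v$, which is on the caustic. After shrinking $U$, all the points $x(s,\alpha)$ lie in a compact set $K_0\subset\Omega$, and $U$ is disjoint from $\iota(U)$.

For large $n$, choose $I_n=O(1/n)$ with $e^{in\omega(I_n)}=-1$, and put $\lambda=\lambda_n=n^{1/\nu}$. Let $\Psi(t)=\int e^{it\xi}c(\xi)\,d\xi$, where $c\in C_c^\infty(1,2)$ and $\Psi(0)=1$. Let $\psi$ be a fixed cutoff with small support, equal to $1$ near $0$. Define
\[
u_n=e^{in\vartheta}\,\Psi\big(\lambda(I-I_n)\big)\,\psi(I).
\]
Then $\|u_n\|_\infty\ge1$ and $\|u_n\|_{C^k}\le C_k\lambda^k$. Outside the set $|I-I_n|\le1/n$, both $u_n$ and $u_n\circ\chi$ are $O(\lambda^{-\infty})$, by (\ref{bnf}) and the rapid decay of $\Psi$. On this set the remainder in (\ref{bnf}) is $O(\lambda^{-\infty})$, and
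\[
|1+e^{in\omega(I)}|\,|\Psi(\lambda(I-I_n))|\le Cn|I-I_n|\,|\Psi(\lambda(I-I_n))|\le Cn/\lambda .
\]
So $|u_n+u_n\circ\chi|\le C\lambda^{\nu-1}$. The same holds for $u_n\circ\iota$, because $\iota\chi\iota=\chi^{-1}$.

It remains to find $f_n$ with $Rf_n=u_n+u_n\circ\iota+O(\lambda^{-\infty})$ in every $C^k$. Choose $\beta\in C_c^\infty(0,\infty)$ equal to $1$ near all values of $\xi\,\partial_sI$ with $1\le\xi\le2$ and $I\in\supp\psi$. Let $u_n^0=\beta(-i\partial_s/\lambda)u_n$. Integration by parts in the Fourier transform $\hat u_n(\sigma,\alpha)$ with respect to $s$ shows that $u_n^0-u_n=O(\lambda^{-\infty})$ in every $C^k$. Define a Schwartz function $f_n^0$ by
\[
\widehat{f_n^0}(\sigma w(\alpha))=\beta(\sigma/\lambda)\,\hat u_n(\sigma,\alpha),\qquad\sigma>0 .
\]
The Fourier slice theorem gives $Rf_n^0=u_n^0+u_n^0\circ\iota$. Moreover,
\[
f_n^0(x)=\frac{\lambda^2}{4\pi^2}\int e^{i\lambda[\sigma(x\cdot w(\alpha)-s)+\xi(I-I_n)]}\,\sigma\beta(\sigma)\,c(\xi)\,e^{in\vartheta}\psi(I)\,ds\,d\alpha\,d\sigma\,d\xi .
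\]
The phase is stationary in $(\sigma,s,\alpha)$ only if $x=x(s,\alpha)\in K_0$. For $x$ outside a neighborhood of $K_0$, its gradient in these variables has length at least $C^{-1}(1+|x|)$. Each integration by parts then gains a factor $\lambda^{\nu-1}(1+|x|)^{-1}$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K_0$. Then $(1-\zeta)f_n^0=O(\lambda^{-\infty})$ in the Schwartz space, so $f_n=\zeta f_n^0$ and $K=\supp\zeta$ have the required properties.
\end{proof}

\subsection{The disk}
In the unit disk, use the coordinate $t=2\arccos(-s)\in(0,2\pi)$ in place of $s$. Then $\chi(t,\alpha)=(t,\alpha+t)$. Write $g=Rf$ and $b=\B f$, both extended by zero to $t\in\R$, so that
\[
b(t,\alpha)=g(t,\alpha)+g(t,\alpha+t).
\]
For $f$ supported in a fixed compact subset of the disk, the norms in $(t,\alpha)$ and in $(s,\alpha)$ are equivalent.

\begin{theorem}\label{disk}
Let $\Omega$ be the unit disk, and let $f$ be supported in a fixed compact set $K\subset\Omega$.
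\begin{itemize}
\item[(a)] If $f\in C^k$ with $k\ge1$, then $\|Rf\|_\infty\le C\|\B f\|_\infty^{k/(k+1)}\|Rf\|_{C^k}^{1/(k+1)}$.
\item[(b)] If $f\in H^{-1/2}$ and $\B f\in H^{j+1}$ for an integer $j\ge0$, then $f\in H^{j-1/2}$ and
\[
\|f\|_{H^{j-1/2}}\le C\|\B f\|_{H^{j+1}} .
\]
\end{itemize}
\end{theorem}
\begin{proof}
For (a), normalize $g(t_0,\alpha_0)=\|g\|_\infty=1$. Put $\epsilon=\|b\|_\infty$ and $\Lambda=\|g\|_{C^1}\ge1$, and let $N$ be the least even integer with $N\ge4\pi\Lambda$. Given $\alpha$, choose $t$ with $|t-t_0|\le\pi/N$ and $\alpha_0+Nt=\alpha$ modulo $2\pi$. Then
\[
g(t_0,\alpha)\ge g(t,\alpha)-\tfrac14\ge g(t,\alpha_0)-N\epsilon-\tfrac14\ge\tfrac12-N\epsilon .
\]
As $\alpha$ is arbitrary, $\epsilon\ge b(t_0,\alpha)\ge1-2N\epsilon$. Undoing the normalization, we get $\|g\|_\infty^2\le C\|b\|_\infty\|g\|_{C^1}$. Now use the interpolation inequality $\|g\|_{C^1}\le C\|g\|_\infty^{1-1/k}\|g\|_{C^k}^{1/k}$.

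For (b), we begin with a division estimate on the line. If $G\in L^2(\R)$ and $B=(1+e^{ix})G\in H^{j+1}(\R)$, then
\begin{equation}\label{division}
\|G\|_{H^j}\le C\|B\|_{H^{j+1}} .
\end{equation}
Indeed, $B$ is continuous, and it vanishes at each zero $x_0$ of $1+e^{ix}$, since otherwise $G\notin L^2$. Therefore
\[
\frac{B(x_0+x)}x=\int_0^1B'(x_0+rx)\,dr .
\]
By Minkowski's inequality, the $H^j(-\pi,\pi)$ norm of this function is at most $2\|B\|_{H^{j+1}(x_0-\pi,x_0+\pi)}$. Multiplying by the smooth function $x/(1-e^{ix})$ and summing the squares over $x_0$ gives (\ref{division}).

By the Fourier slice theorem, $\|f\|_{H^{j-1/2}}$ is equivalent to $\sum_{p\le j}\|\partial_t^pg\|_{L^2}$ for $f$ supported in $K$, see \cite[Section II.5]{N}. In particular $g\in L^2$. As in \cite{MH}, we expand in Fourier series in $\alpha$. The coefficients satisfy $b_n(t)=(1+e^{int})g_n(t)$. Thus $g_0=b_0/2$. For $n\ne0$, estimate (\ref{division}) with $x=nt$ gives
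\[
\sum_{p\le j}\|g_n^{(p)}\|_{L^2}\le C\sum_{p\le j+1}|n|^{j-p}\|b_n^{(p)}\|_{L^2} .
\]
Squaring and summing over $n$ proves (b).
\end{proof}

By Theorem \ref{lower}, the exponent in (a) is the best one valid for all $K$. The zeros of $1+e^{int}$ correspond to the radii $|\cos\frac{(2p+1)\pi}{2n}|$, $p\in\mathbb Z$, at which the artifacts were located in \cite{Z}. Part (b) shows that these zeros cost one derivative, but cannot make the data of a nonsmooth $f\in H^{-1/2}$ smooth.

\begin{remark*}
Two questions are left open. We do not know whether the loss is exactly one in every smooth domain of positive curvature, that is, whether (\ref{main}) holds there for all $\mu<\frac k{k+1}$. Nor do we know whether a linear estimate as in Theorem \ref{disk}(b), with some finite loss, holds in a general convex domain.
\end{remark*}

\end{document}
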